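\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OO}{{\cal O}}
\newcommand{\A}{{\cal A}}
\newcommand{\PP}{{\cal P}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\codim}{\mathop{\rm codim}}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\begin{document}

\begin{center}
\Large \bf On the multiplicity of roots \\
of sparse systems with general supports
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\begin{quote}
{\small We study the largest multiplicity of a root in $(\C^*)^n$ of $n$
equations with $t_1,\dots,t_n$ monomials. The coefficients are
arbitrary, and the exponents lie outside a fixed hypersurface. For $n=2$
this multiplicity is exactly $t_1+t_2-3$, which answers a question of
Koiran and Skomra for almost all supports. For every fixed $n$ it grows
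linearly in $t=t_1+\dots+t_n$, and in all dimensions it is at most
$\exp O(\sqrt t)$. We also give two equations in two unknowns with five
monomials and a root of multiplicity seven.

Bibliography: 13 titles.}
\end{quote}
\vspace{0.5cm}

{\bf Introduction}\vspace{0.3cm}

Fix finite sets $A_1,\dots,A_n\subset\Z^n$ of cardinalities
$t_1,\dots,t_n\geq2$, and consider all systems
\begin{equation}\label{system}
f_1(x_1,\dots,x_n)=\dots=f_n(x_1,\dots,x_n)=0,
\end{equation}
where $f_i$ is a non-zero complex Laurent polynomial with exponents in
$A_i$. We call $\A=(A_1,\dots,A_n)$ the {\it support}. Let $\mu(\A)$ be
the largest multiplicity of a root of such a system in the torus
$(\C^*)^n$, a non-isolated root having multiplicity $\infty$. For $n=1$
it is classical that $\mu(\A)=t_1-1$, whatever the degree may be. Our
problem is to find what replaces this equality in several variables.

Gabrielov [1] proved that an isolated root of a system with $N$ distinct
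monomials has multiplicity at most $2^{N(N-1)/2}(n+1)^N$. Koiran and
Skomra [2, Question 1] asked for the maximal multiplicity when $n=2$,
and in particular whether it is polynomial in the number of monomials.
Polynomial bounds are known under additional assumptions. If $f_1$ has
degree $d$, there is the bound $\frac52d^2t_2^2$ of [2]. If $f_1$ is a
trinomial, there is Mousseau's bound $\frac12(t_2-1)(t_2+2)$, see [3].
Bihan, Dickenstein and Forsg{\aa}rd [4] obtained the bound $(N-1)^n$ for
roots which are non-degenerate with respect to the local Newton
diagrams. Nikitin [5] posed the problem of finding the maximal
multiplicity for a given support and gave lower bounds.

Here we make no assumption on the coefficients or on the root, and take
the exponents in general position. Put $t=t_1+\dots+t_n$. We prove that
then all roots in the torus are isolated, that
$$
\mu(\A)=t_1+t_2-3\quad\mbox{for}\quad n=2,
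$$
and that in any dimension
$$
t-2n+1\leq\mu(\A)\leq n!\,(t-2n+1).
$$
We also obtain the bound $\exp O(\sqrt t)$, which is independent of $n$
and has the right order in the exponent. The excluded supports have
density zero. Some have to be excluded: the system
$(x_1-1)^{t_1-1}=(x_2-1)^{t_2-1}=0$ has a root of quadratic
multiplicity. We do not settle the question of Koiran and Skomra for
{\it all} supports. In particular, our upper bounds do not cover the
case $A_1=\dots=A_n$.

For a common support we have a result in the opposite direction. In [4]
systems with $n+m+1$ monomials and a root of multiplicity at least
$\binom{n+m}{n}$ are constructed, and this number is expected there to
be the maximum for non-degenerate roots. We show that it is not the
maximum over all isolated roots, already for $n=m=2$.

The obstacle to an upper bound is the following. Up to scaling of the
equations, the systems (\ref{system}) with a given root depend on
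$a=t-2n$ parameters. One therefore expects to meet only the
singularities which occur in codimension at most $a$ among all tuples of
power series. But sparse systems form a very thin family, and nothing
forces it to be transversal to the strata of constant multiplicity. The
examples just mentioned show that transversality can fail.

We get around this by enlarging the family. If a high multiplicity
occurs for general exponents, we have a family of constant multiplicity
in which every exponent moves. The multiplicity does not change when the
parameters of this family are replaced by arbitrary functions of the
point. We show that the resulting set of tuples has codimension at most
$a$. The reason is that the derivative of $e^{\langle\alpha,z\rangle}$
with respect to $\alpha_j$ is its product with $z_j$, so that a certain
subspace of small dimension turns out to be a submodule. This last
device is due to Mather [6], who used it for generic linear projections.

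In \S1 we state the main theorem and carry out this reduction. The
necessary estimates of the codimension are the subject of \S2. In \S3 we
prove the lower bounds and give the example with five monomials.
\vspace{0.8cm}

{\bf \S1. Reduction to an estimate of the codimension}\vspace{0.3cm}

After stating the main result, we compare sparse systems with arbitrary
tuples of power series.\vspace{0.3cm}

{\bf 1.1. The main result.} Throughout,
$$
t=t_1+\dots+t_n,\qquad a=t-2n.
$$
Writing $A_i=\{\alpha_{i1},\dots,\alpha_{it_i}\}$, we regard a support as
an integral point of $\C^{nt}$.

{\bf Theorem 1.} {\it For any $n$ and $t_1,\dots,t_n\geq 2$ there is a
non-zero polynomial $\Delta$ on $\C^{nt}$ such that every support with
$\Delta(\A)\neq0$ has the following properties:

{\rm (i)} $a+1\leq\mu(\A)\leq n!\,(a+1)$;

{\rm (ii)} if $n=2$, then $\mu(\A)=a+1=t_1+t_2-3$;

{\rm (iii)} if $t\geq t_0$, then $\mu(\A)\leq\sqrt t\,e^{\omega\sqrt t}$,
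where $t_0$ and $\omega$ are absolute constants.

The lower bound in {\rm (i)} holds for every support.}

The upper bounds are proved in \S\S1--2, and the lower bound in \S3.

{\bf Remark 1.1.} Among the points of $\{1,\dots,D\}^{nt}$, the
proportion of zeros of $\Delta$ is at most $(\deg\Delta)/D$. In this
sense Theorem 1 applies to almost all supports.\vspace{0.3cm}

{\bf 1.2. Jets and exponential sums.} Let $\OO=\C\{z_1,\dots,z_n\}$ be
the ring of convergent power series and $\m$ its maximal ideal. For a
tuple $F\in\m^{\oplus n}$ let $(F)$ be the ideal generated by its
components, and put $\mu(F)=\dim\OO/(F)$. We identify the space of jets
$$
\PP_k=(\m/\m^{k+1})^{\oplus n}
$$
with the space of tuples of polynomials of degree at most $k$ vanishing
at the origin.

The inequality $\mu(F)>k$ is equivalent to
\begin{equation}\label{jet}
\dim\OO/((F)+\m^{k+1})>k.
\end{equation}
Indeed, if (\ref{jet}) fails, then $(F)+\m^j=(F)+\m^{j+1}$ for some
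$j\leq k$. By Nakayama's lemma $\m^j\subset(F)$, and so $\mu(F)\leq k$.
The converse is obvious. The same argument shows that an ideal of
colength $\ell$ contains $\m^\ell$.

Condition (\ref{jet}) is a rank condition on the $k$-jet of $F$. It
defines a closed algebraic set
$$
X_k=\{F\in\PP_k\,|\,\mu(F)>k\}.
$$
By $\codim X_k$ we mean the least codimension of its components in
$\PP_k$.

Let $\xi\in(\C^*)^n$ be a root of (\ref{system}). The substitution
$x_j=\xi_je^{z_j}$ preserves the multiplicity and turns the system into
the tuple $F_{\alpha,c}$ with components
$$
F_i(z)=\sum_{l=1}^{t_i}c_{il}\,e^{\langle\alpha_{il},z\rangle},
\qquad \sum_{l=1}^{t_i}c_{il}=0,\qquad
c_i=(c_{i1},\dots,c_{it_i})\neq0.
$$
From now on we allow arbitrary complex exponents $\alpha\in\C^{nt}$.
The $k$-jet of $F_{\alpha,c}$ is polynomial in $(\alpha,c)$. Hence
$$
Z_k=\{(\alpha,c)\,|\,\mu(F_{\alpha,c})>k\}
$$
is Zariski closed in the variety of all such pairs. It is invariant
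under the scaling of each $c_i$. As a product of projective spaces is
complete, its projection $E_k\subset\C^{nt}$ is also closed. By
construction,
\begin{equation}\label{outside}
\mu(\A)\leq k\quad\mbox{for every support}\quad\A\notin E_k.
\end{equation}
\vspace{0.1cm}

{\bf 1.3. Parameters depending on the point.} The next lemma allows us
to enlarge a family of constant multiplicity.

{\bf Lemma 1.1.} {\it Let $W\subset\C^r$ be an open ball and
$F\colon\C^n\times W\to\C^n$ a holomorphic map with $F(0,s)=0$. Assume
that $\mu(F(\cdot,s))=\mu\leq\infty$ does not depend on $s$. Then there
is a non-empty open set $W'\subset W$ such that
$$
\mu(F(z,\sigma(z)))=\mu
$$
for every holomorphic germ $\sigma\colon(\C^n,0)\to W$ with
$\sigma(0)\in W'$.}

{\bf Proof.} Let $\mu$ be finite. We take $W'=W$ and put
$s_0=\sigma(0)$. Choose a closed ball $U\subset\C^n$ centred at the
origin, containing no other zero of $F(\cdot,s_0)$. For $s$ in a small
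ball $W_0$ around $s_0$, the map $F(\cdot,s)$ has exactly $\mu$ zeros in
$U$, counted with multiplicity. The origin accounts for all of them, so
$$
F(z,s)\neq0\quad\mbox{for}\quad z\in U\setminus\{0\},\ s\in W_0.
$$
Now shrink $U$ so that $\sigma(U)\subset W_0$. Each of the maps
$$
z\mapsto F(z,s_0+\tau(\sigma(z)-s_0)),\qquad 0\leq\tau\leq1,
$$
vanishes in $U$ only at the origin. Its multiplicity there is its
topological degree on $\partial U$, which does not depend on $\tau$.

Let $\mu=\infty$. The irreducible components of the analytic set
$Y=\{F=0\}$ form a locally finite family. Remove from
$S=\{0\}\times W$ all components which do not contain $S$. What remains
is $\{0\}\times W'$, with $W'$ open and non-empty. If
$s_0=\sigma(0)\in W'$, then $Y$ is strictly larger than $S$ near
$(0,s_0)$, since the zero of $F(\cdot,s_0)$ is not isolated. So some
component of $Y$ through this point contains $S$ properly, and has
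dimension at least $r+1$. The graph $\{s=\sigma(z)\}$ is given by $r$
equations. Its intersection with this component therefore has positive
dimension at $(0,s_0)$. Q.E.D.\vspace{0.3cm}

{\bf 1.4. The reduction.} We can now make the comparison.

{\bf Theorem 2.} {\it If $\codim X_k>a$, then $E_k\neq\C^{nt}$.}

{\bf Proof.} Suppose that $E_k=\C^{nt}$, and let $Z$ be an irreducible
component of $Z_k$ dominating $\C^{nt}$. There is a non-empty smooth
Zariski open subset of $Z$ on which

1) the projection to $\C^{nt}$ is a submersion, and the exponents
$\alpha_{il}$ are distinct;

2) each coordinate $c_{il}$ vanishes either everywhere or nowhere;

3) the multiplicity $\mu(F_{\alpha,c})>k$ is constant, possibly
infinite.

For 1) we use generic smoothness. For 3) we use that all sets $Z_j$ are
closed, so that the multiplicity takes its least value on an open
subset of $Z$.

Let $W$ be a coordinate ball in this subset, and $F(z,s)$, $s\in W$, the
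corresponding family. After shrinking $W$ we may assume that Lemma 1.1
holds with $W'=W$. Fix $s_0\in W$. Exponents, coefficients and
derivatives below are taken at $s_0$. Let
$\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of
$\OO^{\oplus n}$, and put
$$
e_{il}=e^{\langle\alpha_{il},z\rangle}\varepsilon_i,\qquad
V=\sum_{c_{il}\neq0}\C e_{il}.
$$
Thus $\dim V\leq t$. Let $K\subset\m^{\oplus n}$ be the $\OO$-submodule
generated by $(\m^{k+1})^{\oplus n}$, the $n$ vectors
$F_i\varepsilon_i$, and the derivatives $\partial_vF$ for
$v\in T_{s_0}W$.

{\bf Lemma 1.2.} {\it We have $\dim\m^{\oplus n}/K\leq a$.}

Let us first deduce the theorem. Consider the holomorphic map
$$
\Psi(\sigma,u)=\bigl(u_1(z)F_1(z,\sigma(z)),\dots,
u_n(z)F_n(z,\sigma(z))\bigr)\bmod\m^{k+1}
$$
with values in $\PP_k$. Here $\sigma$ and the $u_i$ are polynomial of
degree at most $k$, with $\sigma(0)\in W$ and $u_i(0)\neq0$. By Lemma
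1.1 the image of $\Psi$ lies in $X_k$. At the point $\sigma\equiv s_0$,
$u_i\equiv1$ its differential is
$$
(\dot\sigma,\dot u)\mapsto
\sum_\rho\dot\sigma_\rho(z)\frac{\partial F}{\partial s_\rho}
+\sum_i\dot u_i(z)F_i\varepsilon_i .
$$
The image of the differential is $K/(\m^{k+1})^{\oplus n}$. By Lemma
1.2, the set $X_k$ contains a locally closed complex submanifold of
codimension at most $a$. This contradicts the assumption. Q.E.D. for
Theorem 2.

{\bf Proof of Lemma 1.2.} Take $i,l$ with $c_{il}\neq0$, and any
$j\leq n$. By 1) there is a vector $v\in T_{s_0}W$ along which the
$j$-th coordinate of $\alpha_{il}$ has derivative $1$, and all other
coordinates of $\alpha$ have derivative $0$. By 2), the terms of
$\partial_vF$ coming from the derivatives of the coefficients belong to
$V$. Hence
$$
\partial_vF\in c_{il}z_je_{il}+V.
$$
It follows that $z_jV\subset V+K$ for all $j$. Since $K$ is a submodule
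containing $(\m^{k+1})^{\oplus n}$, the space $V+K$ is an
$\OO$-submodule. For every $i$ it contains $\varepsilon_i$ multiplied by
a unit. Therefore
$$
V+K=\OO^{\oplus n}.
$$
The exponents are distinct and $c_i\neq0$, so $F_i\neq0$. The $n$
vectors $F_i\varepsilon_i$ are thus linearly independent, and they lie
in $V\cap K$. We get $\dim\OO^{\oplus n}/K\leq t-n$, that is,
$\dim\m^{\oplus n}/K\leq t-2n$. Q.E.D.
\vspace{0.8cm}

{\bf \S2. Upper bounds}\vspace{0.3cm}

We now find values of $k$ for which $\codim X_k>a$, one for each part of
Theorem 1.\vspace{0.3cm}

{\bf 2.1. Two variables.} We use the theorem of Brian\c{c}on [7]: the
ideals of colength $k+1$ in $\C\{z_1,z_2\}$ form a variety of dimension
$k$.

{\bf Proposition 2.1.} {\it If $n=2$, then $\codim X_k\geq k$.}

{\bf Proof.} Let $F\in X_k$. By (\ref{jet}) and the existence of a
composition series, $(F)+\m^{k+1}$ is contained in an ideal $J$ of
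colength exactly $k+1$. For a fixed $J$, the pairs with both components
in $J$ form a linear subspace of codimension $2k$ in $\PP_k$. So $X_k$
is covered by a $k$-dimensional family of such subspaces. Q.E.D.
\vspace{0.3cm}

{\bf 2.2. A fixed number of variables.} For an $\m$-primary ideal $I$
let $\bar I$ be its integral closure and $e(I)$ its Hilbert--Samuel
multiplicity. Recall that $e(\bar I)=e(I)$, and that $e(I)=\mu(F)$ if
$I=(F)$ for an $n$-tuple $F$. Lech's inequality [8] states that
\begin{equation}\label{lech}
e(J)\leq n!\,\dim\OO/J
\end{equation}
for every $\m$-primary ideal $J$.

{\bf Proposition 2.2.} {\it If $k\geq n!\,(a+1)$, then $\codim X_k>a$.}

The proof rests on the following property of tangent spaces. The use of
integral closure to control first order deformations in an equisingular
family goes back to Teissier [9].

{\bf Lemma 2.1.} {\it Let $B\subset\PP_d$ be an irreducible subvariety
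whose general member has finite multiplicity. For a general $F\in B$
there is a non-zero vector $\varepsilon\in\C^n$ such that every
polynomial $h$ with $h\varepsilon\in T_FB$ belongs to the integral
closure of $(F)$.}

{\bf Proof of Proposition 2.2.} Suppose that $X_k$ has a component of
codimension at most $a$. Put $d=(k+1)^n$, and let $B\subset\PP_d$ be the
preimage of that component under truncation. It is irreducible of
codimension at most $a$, and $\mu>k$ on $B$.

The variety $B$ contains a tuple $G+(z_1^{k+1},\dots,z_n^{k+1})$ with
$\deg G\leq k$. This tuple has no zeros at infinity, so its multiplicity
is at most $d$ by B\'ezout's theorem. Hence a general $F\in B$ satisfies
$k<\mu(F)\leq d$. In particular, $I=(F)$ contains $\m^d$.

Take $\varepsilon$ as in Lemma 2.1. The polynomials $h$ with
$h\varepsilon\in T_FB$ form a subspace of codimension at most $a$ in
$\m/\m^{d+1}$, and they all lie in $\bar I$. So
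$\dim\OO/\bar I\leq a+1$, and (\ref{lech}) gives
$$
\mu(F)=e(\bar I)\leq n!\,(a+1)\leq k,
$$
a contradiction. Q.E.D.\vspace{0.3cm}

{\bf 2.3. Proof of Lemma 2.1.} Let $W\subset B$ be a non-empty smooth
Zariski open set on which the multiplicity is finite, and $F(z,s)$ the
tautological family over $W$. Choose a projective birational morphism
$$
\pi\colon Y\to\C^n\times W
$$
with $Y$ smooth, such that the ideals $(F)$ and $(z_1,\dots,z_n)$ become
invertible and their zeros form a divisor $D$ with simple normal
crossings. After shrinking $W$, we may assume that $Y$, the components
of $D$ and all their intersections are smooth over $W$, and that each
fibre $Y_s$ maps birationally onto $\C^n$.

Fix $s_0\in W$ and put $I=(F(\cdot,s_0))\subset\OO$. The preimage of the
origin in $Y_{s_0}$ is a divisor. By the valuative description of
integral closure [10, Sec.~9.6], a polynomial $h$ lies in $\bar I$ if
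and only if
\begin{equation}\label{val}
\ord_Eh\geq\ord_EI
\end{equation}
for each of the finitely many components $E$ of this divisor.

Fix $E$ and a general point on it. Near this point $Y$ has analytic
coordinates $(y_1,\dots,y_n,s)$ in which $D=\{y_1=0\}$. We can write
$$
z=y_1^p\,u(y,s),\qquad F(z,s)=y_1^q\,w(y,s),
$$
where the vector functions $u$ and $w$ do not vanish. Here
$q=\ord_EI$, and $1\leq p\leq q$ because $F(0,s)=0$. Let $J$ be the
pullback of the Jacobian matrix $\partial F/\partial z$. Apply to the
second equality the operator $y_1\partial/\partial y_1$, and also the
derivative $\partial_v$ in the variables $s$, where $v\in T_{s_0}W$. At
$s=s_0$ we get
\begin{equation}\label{first}
J\cdot\Bigl(pu+y_1\frac{\partial u}{\partial y_1}\Bigr)\equiv0
\pmod{y_1^{q-p}},
\end{equation}
\begin{equation}\label{second}
(\partial_vF)(z,s_0)+y_1^p\,J\cdot\partial_vu\equiv0\pmod{y_1^q}.
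\end{equation}

We read these congruences in the discrete valuation ring
$R=\C\{y\}_{(y_1)}$. The vector in brackets in (\ref{first}) has an
invertible coordinate. So one of the diagonal entries of the Smith
normal form of the square matrix $J$ is divisible by $y_1^{q-p}$. It
follows that there is a row $\lambda\in R^n$, with an invertible
coordinate, such that
$$
\lambda J\equiv0\pmod{y_1^{q-p}}.
$$
Multiplying (\ref{second}) by $\lambda$, we obtain
\begin{equation}\label{third}
\lambda\cdot\partial_vF\equiv0\pmod{y_1^q}
\quad\mbox{for all}\quad v\in T_{s_0}W.
\end{equation}

The vectors $\varepsilon\in\C^n$ for which $\lambda\cdot\varepsilon$ is
not invertible in $R$ form a proper linear subspace. Choose
$\varepsilon$ outside these subspaces for all $E$. The family is
tautological, so $\partial_vF$ is the tuple $v$ itself. If
$v=h\varepsilon$, then (\ref{third}) gives (\ref{val}) for every $E$.
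Q.E.D.\vspace{0.3cm}

{\bf 2.4. A bound independent of the dimension.} Here we use a theorem
of Pukhlikov [11, Proposition 2.1 and Remark 1.4]. There are constants
$\omega>0$ and $t_0$ with the following property. Let $M\geq t_0$ and
$d\geq2$. In the space of $M$-tuples of polynomials of degree at most
$d$ in $M$ variables, vanishing at the origin, take any irreducible
subvariety of codimension at most $M$. Then its general member has
multiplicity at most $\sqrt M e^{\omega\sqrt M}$ at the origin. We may
assume that $t_0\geq4$.

{\bf Proposition 2.3.} {\it If $t\geq t_0$ and
$k=\lfloor\sqrt t\,e^{\omega\sqrt t}\rfloor$, then $\codim X_k>a$.}

{\bf Proof.} Add $t-n$ variables $w$. Consider the $t$-tuples $(F,H)$ of
polynomials of degree at most $k$ in $(z,w)$, vanishing at the origin,
where $H$ has $t-n$ components and the matrix $\partial H/\partial w$ is
invertible at the origin. They form an open set in the space of all
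such tuples. Solving $H=0$ gives $w=\varphi(z)$. The morphism
$$
(F,H)\mapsto F(z,\varphi(z))\bmod\m^{k+1}
$$
to $\PP_k$ preserves the condition $\mu>k$, and for fixed $H$ it is
linear and surjective in $F$. A component of $X_k$ of codimension at
most $a$ would therefore give a set of $t$-tuples of codimension at most
$a\leq t$, all of multiplicity at least $k+1$. This contradicts the
quoted theorem with $M=t$. Q.E.D.

Let $k$ be $n!\,(a+1)$, or $a+1$ if $n=2$, or the number in Proposition
2.3 if $t\geq t_0$. In each case $\codim X_k>a$, so $E_k$ is a proper
closed subset of $\C^{nt}$ by Theorem 2. Choose a non-zero polynomial
$\Delta$ vanishing on these subsets and wherever two exponents coincide.
By (\ref{outside}), all the upper bounds in Theorem 1 hold for this
$\Delta$.
\vspace{0.8cm}

{\bf \S3. Roots of high multiplicity}\vspace{0.3cm}

It remains to prove the lower bound in Theorem 1. After that we turn to
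examples.\vspace{0.3cm}

{\bf 3.1. The lower bound.} Let $\A$ be any support. Let $V_i$ be the
space of Laurent polynomials with exponents in $A_i$ which vanish at
$(1,\dots,1)$. We view it as a subspace of $\m$ by putting
$x_j=e^{z_j}$. The multiplicity is a Zariski upper semicontinuous
function on
$$
\Pi={\mathbb P}(V_1)\times\dots\times{\mathbb P}(V_n),\qquad
\dim\Pi=\sum_{i=1}^n(t_i-2)=a.
$$

{\bf Lemma 3.1.} {\it There is no complete irreducible curve in $\Pi$ on
which the multiplicity is finite and constant.}

{\bf Proof.} Suppose that the multiplicity equals $\mu$ on such a curve,
and let $C$ be its normalization. Let $L_i\subset V_i\otimes\OO_C$ be
the tautological line bundles. Their product
$L=L_1\otimes\dots\otimes L_n$ has negative degree.

Let ${\cal B}$ be the quotient of the sheaf of algebras
$(\OO/\m^\mu)\otimes_{\C}\OO_C$ by the ideal generated by the $L_i$.
Since $\m^\mu\subset(F)$ at every point $F$ of the curve, the fibres of
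${\cal B}$ are the algebras $\OO/(F)$. They have constant dimension, so
${\cal B}$ is a vector bundle.

The socle of $\OO/(F)$, that is, the annihilator of $\m$, is
one-dimensional and is spanned by the Jacobian determinant of $F$, see
[12]. This determinant is linear in each component of $F$. It therefore
embeds $L$ in ${\cal B}$ as the subbundle of socles.

Among the monomials $z^\beta$ which define non-zero sections of
${\cal B}$, take one of the largest degree. All the sections
$z_jz^\beta$ vanish, so $z^\beta$ takes its values in the socles. We
have found a non-zero section of $L$, although $\deg L<0$. Q.E.D.

{\bf Proposition 3.1.} {\it For every support $\mu(\A)\geq a+1$.}

{\bf Proof.} We may assume that the multiplicity is finite on $\Pi$. We
construct irreducible closed sets $\Pi_j\subset\Pi$ of dimension $a-j$,
for $0\leq j\leq a$, with $\mu\geq j+1$ on $\Pi_j$. Put $\Pi_0=\Pi$.

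Let $j<a$, and let $\Pi'\subset\Pi_j$ be the proper closed subset where
the multiplicity exceeds its minimum on $\Pi_j$. If $\Pi'$ were empty or
of codimension at least two, then a general linear section of $\Pi_j$ in
the Segre embedding would give a complete curve disjoint from $\Pi'$.
This is impossible by Lemma 3.1. So $\Pi'$ has a component of
codimension one, which we take as $\Pi_{j+1}$. The point $\Pi_a$ is the
required system. Q.E.D.

This completes the proof of Theorem 1.\vspace{0.3cm}

{\bf 3.2. How far the upper bounds can be improved.} A function on
$\C^n$ has order at least $\delta$ at a given point if it satisfies
$\binom{n+\delta-1}{n}$ linear conditions. Hence for every support
$$
\mu(\A)\geq\delta^n\quad\mbox{whenever all}\quad
t_i>\binom{n+\delta-1}{n}.
$$

{\bf Example 3.1.} Fix $n$ and let $t_1=\dots=t_n\to\infty$. The largest
admissible $\delta$ gives $\mu(\A)\geq(1-o(1))(n-1)!\,t$. So the constant
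$n!$ in Theorem 1(i) can be lowered by a factor of at most $n$.

{\bf Example 3.2.} Take $t_i=n+2$ and $\delta=2$. Then $t=n(n+2)$ and
$\mu(\A)\geq2^n>2^{\sqrt t-1}$. So the order $\sqrt t$ of the exponent
in Theorem 1(iii) cannot be lowered.\vspace{0.3cm}

{\bf 3.3. A system with five monomials.} As in [4], let $M(n,m)$ be the
largest multiplicity of an isolated root in the torus of $n$ equations
with a common support of cardinality $n+m+1$. The construction in [4]
gives $M(2,2)\geq\binom42=6$.

{\bf Proposition 3.2.} {\it The system
$$
\begin{array}{l}
f=7(x+x^{-1})y^{-3}-2(x^4+x^{-4})y^2-10=0,\\[1mm]
g=4(x-x^{-1})y^{-3}-(x^4-x^{-4})y^2=0
\end{array}
$$
has an isolated root of multiplicity $7$ at $(1,1)$. Hence
$M(2,2)\geq7$.}

{\bf Proof.} The exponents are $(0,0)$, $(\pm1,-3)$ and $(\pm4,2)$. Near
$x=1$ take the coordinate $u=\frac12(x-x^{-1})$. Put $s=u^2$ and
$w=\frac12(x+x^{-1})$, so that $w^2=1+s$. Then
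$$
f=14wy^{-3}-4(1+8s+8s^2)y^2-10,\qquad
g=8uy^{-3}\bigl(1-w(1+2s)y^5\bigr).
$$
The curve $\{g=0\}$ has two smooth branches at $(1,1)$, and the
multiplicity is the sum of the orders of $f$ on them.

On the branch $u=0$ we have $f=14y^{-3}-4y^2-10$. Its derivative at
$y=1$ is $-50$, so the order is $1$.

On the second branch $y^{-5}=w(1+2s)$, and $u$ is a parameter. There
$$
f=y^2\bigl(14(1+s)(1+2s)-4(1+8s+8s^2)\bigr)-10=10(P-1),
$$
where $P=y^2(1+s-\frac25s^2)$ equals $1$ at $u=0$. Since
$y^{-10}=(1+s)(1+2s)^2$, we have
$$
P^5=\frac{(1+s-\frac25s^2)^5}{(1+s)(1+2s)^2}
=\frac{1+5s+8s^2+2s^3+O(s^4)}{1+5s+8s^2+4s^3}=1-2s^3+O(s^4).
$$
Thus $f=-4u^6+O(u^8)$ on this branch, and the multiplicity is $1+6=7$.
Q.E.D.

{\bf Remark 3.1.} The value $\binom{n+m}{n}$ is proposed in [4] as the
maximum for non-degenerate roots only. Proposition 3.2 shows that the
statement fails without that hypothesis, and we claim nothing about the
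non-degenerate case. For real roots the number seven has appeared
before: El Hilany [13] constructed a system with five monomials and
seven simple positive roots.
\vspace{0.8cm}

{\bf References}\vspace{0.3cm}

{\small

\noindent 1. Gabrielov A., Multiplicities of Pfaffian intersections, and
the {\L}ojasiewicz inequality, Selecta Math. (N.S.) {\bf 1} (1995),
113--127.

\noindent 2. Koiran P. and Skomra M., Intersection multiplicity of a
sparse curve and a low-degree curve, arXiv:1904.00702.

\noindent 3. Mousseau J., Intersection multiplicity of a sparse curve
and a trinomial curve, arXiv:2610.35037.

\noindent 4. Bihan F., Dickenstein A. and Forsg{\aa}rd J., Sparse
systems with high local multiplicity, arXiv:2402.08410.

\noindent 5. Nikitin I., Bivariate systems of polynomial equations with
roots of high multiplicity, arXiv:1910.12541.

\noindent 6. Mather J.N., Generic projections, Ann. of Math. {\bf 98}
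(1973), 226--245.

\noindent 7. Brian\c{c}on J., Description de
${\rm Hilb}^n\,\C\{x,y\}$, Invent. Math. {\bf 41} (1977), 45--89.

\noindent 8. Lech C., Note on multiplicities of ideals, Ark. Mat.
{\bf 4} (1960), 63--86.

\noindent 9. Teissier B., Cycles \'evanescents, sections planes et
conditions de Whitney, Ast\'erisque {\bf 7--8} (1973), 285--362.

\noindent 10. Lazarsfeld R., Positivity in Algebraic Geometry II,
Springer-Verlag, 2004.

\noindent 11. Pukhlikov A.V., On the multiplicity of solutions of a
system of algebraic equations, Proc. Steklov Inst. Math. {\bf 276}
(2012), 234--249; arXiv:1205.1995.

\noindent 12. Scheja G. and Storch U., \"Uber Spurfunktionen bei
vollst\"andigen Durchschnitten, J. reine angew. Math. {\bf 278/279}
(1975), 174--190.

\noindent 13. El Hilany B., Constructing polynomial systems with many
positive solutions using tropical geometry, Rev. Mat. Complut. {\bf 31}
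(2018), 525--544.

}

\end{document}
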